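\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=purple]{hyperref}

\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\Ql}{{\overline{\mathbb{Q}}_\ell}}

\newcommand{\CF}{{\mathcal{F}}}
\newcommand{\CH}{{\mathcal{H}}}
\newcommand{\CJ}{{\mathcal{J}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\CM}{{\mathcal{M}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CS}{{\mathcal{S}}}
\newcommand{\CT}{{\mathcal{T}}}
\newcommand{\CU}{{\mathcal{U}}}

\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\Gr}{{\mathsf{Gr}}}
\newcommand{\IGr}{{\mathsf{IGr}}}
\newcommand{\OGr}{{\mathsf{OGr}}}
\newcommand{\SL}{{\mathsf{SL}}}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
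\newcommand{\fn}{\mathfrak{n}}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Bott Vanishing and Hochschild Cohomology]{Effective Bott Vanishing and Hochschild Cohomology of Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
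We prove that a line bundle $\mathcal L$ on a partial flag variety $X$ of a classical group satisfies Bott vanishing as soon as $\mathcal L\otimes\omega_X^{2}$ is nef. In particular, polyvector fields lose all their higher cohomology after one anticanonical twist. The exponent $2$ is optimal, and on full flag varieties of large rank the resulting bound $4\rho$ cannot be replaced by $3\rho$. For exceptional groups the exponent $4$ suffices. For every ample $\mathcal L$, in every type, we also identify $H^q(X,\Omega^p\otimes\mathcal L)$ with a weight-graded piece of a costandard sheaf on the affine Grassmannian of the dual group. This gives a topological description of the Hochschild cohomology of all flag varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hochschild cohomology and twisted forms}
Let $X$ be a smooth projective variety of dimension $d$ over an algebraically closed field $\kk$ of characteristic $0$. Write $\CT$ for its tangent bundle, $\Omega^p$ for the bundle of $p$-forms, and $\omega=\Omega^d$. The Hochschild--Kostant--Rosenberg theorem gives
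\begin{equation}\label{eq:hkr}
    \HH^l(X)=\bigoplus_{q+j=l}H^q(X,\Lambda^j\CT)
    =\bigoplus_{q+j=l}H^q(X,\Omega^{d-j}\otimes\omega^{-1}).
\end{equation}
Following~\cite{BS}, we call $X$ \emph{Hochschild global} if only the terms with $q=0$ contribute. For a Fano variety this is the case $\CL=\omega^{-1}$ of the following property.

\begin{definition}
An ample line bundle $\CL$ on $X$ \emph{satisfies Bott vanishing} if
\[
    H^q(X,\Omega^p\otimes\CL)=0\quad\text{for all } p \text{ and all } q>0.
\]
\end{definition}

By Serre's theorem, every sufficiently positive line bundle has this property. For flag varieties we address two questions: how positive $\CL$ has to be, and what the cohomology groups are when it is not positive enough.

\subsection{Flag varieties}
Let $\sfG$ be a simply connected simple group with Lie algebra $\fg$, root system $\rmR$ and Weyl group $W$. We call $\sfG$ \emph{classical} if it has type $A$, $B$, $C$ or $D$. Let $\sfB$ be the Borel subgroup corresponding to the negative roots, and let $\sfP\supset\sfB$ be a proper parabolic subgroup with Levi factor $\sfL$. Put
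\[
    X=\sfG/\sfP,\qquad \rmR_\sfP=\rmR^+\setminus\rmR_\sfL,\qquad
    2\rho=\sum_{\alpha\in\rmR^+}\alpha,\qquad 2\rho_\sfP=\sum_{\alpha\in\rmR_\sfP}\alpha .
\]
A character $\lambda$ of $\sfP$ defines a line bundle $\CO(\lambda)$. It is nef exactly when $\lambda$ is dominant, and then its space of sections is the irreducible representation $V_\lambda$. One has $\omega^{-1}=\CO(2\rho_\sfP)$. For a real number $c$, we say that $\CO(\lambda)\otimes\omega^c$ is nef if $\lambda-2c\rho_\sfP$ is dominant.

\subsection{Earlier results}
On Hermitian symmetric spaces the bundles $\Omega^p$ are completely reducible, and their twisted cohomology was worked out by Snow~\cite{Sn1,Sn2}. On other flag varieties they are not completely reducible. Besides the Akizuki--Nakano theorem, one has Broer's theorem~\cite{Bro} (see also~\cite{Bri}), which gives vanishing for $q>p$ and $\CL$ nef.

Buch, Thomsen, Lauritzen and Mehta~\cite{BTLM} conjectured that every flag variety other than a product of projective spaces carries an ample line bundle violating Bott vanishing. Belmans~\cite{Bel} confirmed this for (co)adjoint varieties. It was once expected that at least $\omega^{-1}$ satisfies Bott vanishing. Belmans and Smirnov~\cite{BS} proved that it does on (co)minuscule and (co)adjoint Grassmannians, and that it does not on $\IGr(3,2n)$ for $n\geq4$. They also report computer calculations, begun by Knutson and Schedler, which show failure on full flag varieties of type $A$ starting from rank $5$. Fonarev then showed that failure is the rule.

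\begin{theorem}[\cite{Fon}]
Let $X$ be an isotropic Grassmannian of type $B$, $C$ or $D$ which is not (co)minuscule, not (co)adjoint, and not of the form $\OGr(n-1,2n+1)$. Then $X$ is not Hochschild global.
\end{theorem}

In the positive direction, filtering $\Omega^p$ by irreducible bundles shows that an ample $\CO(\lambda)$ satisfies Bott vanishing when the nonzero coefficients of $\lambda$ in the basis of fundamental weights are at least $h-1$, where $h$ is the Coxeter number. On a full flag variety this asks for $\CL$ to be about $h/2$ times the anticanonical bundle. General theorems on globally generated bundles, such as~\cite{Man}, likewise need a power of $\det\CT$ that grows with the exterior power.

\subsection{Main results}
Our first theorem gives a bound that depends neither on the rank nor on the parabolic subgroup. Put
\[
    \kappa=2\ \text{ if $\sfG$ is classical},\qquad \kappa=4\ \text{ otherwise}.
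\]

\begin{theo}\label{thm:van}
Let $\CL$ be a line bundle on $X=\sfG/\sfP$, and let $d=\dim X$.
\begin{enumerate}[label=(\alph*)]
    \item\label{van:a} If $\CL\otimes\omega^{\kappa}$ is nef, then $\CL$ satisfies Bott vanishing.
    \item\label{van:b} More generally, if $\CL\otimes\omega^c$ is nef for a real number $c\geq1$, then
    \[
        H^q(X,\Omega^p\otimes\CL)=0\quad\text{whenever } q>0 \text{ and } cq>(\kappa-c)(d-p).
    \]
\end{enumerate}
\end{theo}

For classical groups, part~\ref{van:b} interpolates between the Akizuki--Nakano range $p+q>d$, obtained at $c=1$, and Bott vanishing, obtained at $c=2$. The second theorem shows that part~\ref{van:a} is sharp, both for Grassmannians and for full flag varieties.

\begin{theo}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\alph*)]
    \item\label{sharp:a} Let $\sfG$ be classical of rank at least $500$. Then the line bundle $\CO(3\rho)$ on $\sfG/\sfB$ does not satisfy Bott vanishing.
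    \item\label{sharp:b} Let $3\leq k\leq n-1$. On $\IGr(k,2n)$, the line bundle $\CO(t)$ satisfies Bott vanishing for all $t\geq 2n-1$, but not for $t=2n-2$.
\end{enumerate}
\end{theo}

Thus $4$ is the least integer $m$ such that $\CO(\lambda)$ satisfies Bott vanishing on every classical full flag variety whenever $\lambda-m\rho$ is dominant. Also, $\omega^{-1}=\CO(n+2)$ on $\IGr(n-1,2n)$, and $(2n-2)/(n+2)$ tends to $2$. So the exponent $2$ in Theorem~\ref{thm:van}\ref{van:a} cannot be replaced by any smaller real number. We have not tried to optimize the rank in~\ref{sharp:a}.

The third theorem applies to all ample line bundles, including $\omega^{-1}$. Let $\Gr$ be the affine Grassmannian of the Langlands dual group $\check\sfG$ over a finite field. Its spherical orbits $\Gr^\lambda$ are indexed by the dominant weights of $\sfG$, and its semi-infinite orbits $S_\nu$ by all weights. The dimension of $\Gr^\lambda$ is $\delta_\lambda=2\langle\lambda,\rho^\vee\rangle$, where $\rho^\vee$ is half the sum of the positive coroots. Let $\jmath\colon\Gr^\lambda\to\Gr$ be the inclusion, and put
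\[
    \CJ_\lambda=R\jmath_*\Ql[\delta_\lambda](\delta_\lambda/2).
\]
We write $\IC_\mu$ for the intersection cohomology sheaf of the closure of $\Gr^\mu$, normalized to have weight $0$. Perverse cohomology is denoted by $\CH^n$, and the graded pieces of the weight filtration by $\gr^W$.

\begin{theo}\label{thm:gr}
Let $\sfG$ be of any type, and let $\CL=\CO(\lambda)$ be ample on $X=\sfG/\sfP$.
\begin{enumerate}[label=(\alph*)]
    \item\label{gr:a} The multiplicity of $V_\mu$ in $H^q(X,\Omega^p\otimes\CL)$ equals the geometric multiplicity of $\IC_\mu$ in $\gr^W_{2p}\CH^{p+q}(\CJ_\lambda)$. The pieces of odd weight vanish.
    \item\label{gr:b} Let $\nu$ be a weight congruent to $\lambda$ modulo the root lattice, and put $D=\langle\lambda+\nu,\rho^\vee\rangle$. The $\nu$-weight space of $H^q(X,\Omega^p\otimes\CL)$ has the same dimension as
    \[
        \gr^W_{2(D-p)}H_c^{2D-p-q}(\Gr^\lambda\cap S_\nu,\Ql).
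    \]
\end{enumerate}
\end{theo}

Theorem~\ref{thm:van} is deduced from Proposition~\ref{pr:sym}. The two parts of Theorem~\ref{thm:sharp} are Propositions~\ref{pr:3rho} and~\ref{pr:igr}. Theorem~\ref{thm:gr} is deduced from Proposition~\ref{pr:realize}.

The idea behind Theorem~\ref{thm:van} is to replace $\Lambda^j\CT$ by its Koszul resolution, whose terms involve symmetric powers of the bundle of parabolic subalgebras. Although these have many more weights, all that remains to be shown is that creating many inversions takes many roots. The inequality we prove is modelled on the Diaconis--Graham inequality between the number of inversions of a permutation and its total displacement~\cite{DG}. Its proof uses a variant of Kostant's cascade~\cite{Kos}.

Theorem~\ref{thm:gr} rests on the derived Satake equivalence of Bezrukavnikov and Finkelberg~\cite{BF}, which builds on work of Ginzburg. The link between (co)standard sheaves on $\Gr$ and line bundles on the Springer resolution goes back to~\cite{ABG}. The Koszul complex that we combine with it is used in~\cite{Bri} to prove Broer's theorem. On the level of Euler characteristics, Theorem~\ref{thm:gr} reduces to Macdonald's formula for spherical functions~\cite{Mac}.

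\subsection{Hochschild cohomology}
By~\eqref{eq:hkr}, Theorem~\ref{thm:van} shows that the expectation of Hochschild globality is off by a single twist in classical types.

\begin{cor}
Let $\sfG$ be classical and $m\geq1$. Then $H^q(X,\Lambda^j\CT\otimes\omega^{-m})=0$ for all $j$ and all $q>0$.
\end{cor}

Whenever $\CO(\lambda)$ satisfies Bott vanishing, the Atiyah--Bott fixed point formula determines the remaining groups:
\[
    \sum_p z^p\ch H^0(X,\Omega^p\otimes\CO(\lambda))
    =\sum_{w\in W/W_\sfL}w\Big(e^\lambda\prod_{\alpha\in\rmR_\sfP}\frac{1+ze^{-\alpha}}{1-e^{-\alpha}}\Big).
\]
The right-hand side is the Hall--Littlewood polynomial $P_\lambda$ with parameter $-z$. For Hochschild cohomology itself, take $\lambda=2\rho_\sfP$ in Theorem~\ref{thm:gr}.

\begin{cor}
For every flag variety $X=\sfG/\sfP$ of dimension $d$ and every weight $\nu$,
\[
    \dim\HH^l(X)_\nu=\sum_m\dim\gr^W_{2m}H_c^{2m+d-l}(\Gr^{2\rho_\sfP}\cap S_\nu,\Ql).
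\]
\end{cor}

This formula involves no cancellation, but it is a topological description. We do not obtain a closed combinatorial rule for $\HH^\bullet(X)$. We also leave the following open.

\begin{question}
Does Theorem~\ref{thm:van} hold with $\kappa=2$ for the exceptional groups?
\end{question}

\subsection{Organization of the paper}
Section~\ref{s:tools} recalls the standard tools. Theorem~\ref{thm:van} is proved in Section~\ref{s:van} and Theorem~\ref{thm:sharp} in Section~\ref{s:sharp}. Section~\ref{s:gr}, which is independent of these two sections, contains the proof of Theorem~\ref{thm:gr}.

\section{Computational tools}\label{s:tools}

We denote a $\sfP$-module and the associated equivariant bundle by the same letter. Let $\fp$ be the Lie algebra of $\sfP$ and $\fn$ its nilradical, so that $\CT=\fg/\fp$ and $\Omega^1=\fn$. The weights of $\CT$ are the roots in $\rmR_\sfP$. We fix a $W$-invariant scalar product $(-,-)$.

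\subsection{Borel--Bott--Weil}
A weight $y$ is \emph{regular} if $\langle y,\alpha^\vee\rangle\neq0$ for all roots $\alpha$. Its \emph{inversions} are the elements of
\[
    \Inv(y)=\{\alpha\in\rmR^+\mid\langle y,\alpha^\vee\rangle<0\}.
\]

\begin{theorem}[\cite{Bott}]\label{thm:bbw}
Let $E$ be an irreducible $\sfL$-module with highest weight $y-\rho$. If $y$ is not regular, then $H^\bullet(X,E)=0$. Otherwise write $y=w(\mu+\rho)$ with $w\in W$ and $\mu$ dominant. Then $H^\bullet(X,E)$ is the representation $V_\mu$, placed in degree $\ell(w)=|\Inv(y)|$.
\end{theorem}

Here $\Inv(y)\subset\rmR_\sfP$, because $y-\rho$ is dominant for $\sfL$. An arbitrary finite-dimensional $\sfP$-module $E$ has a filtration with irreducible quotients, which we call its \emph{constituents}. If $V_\mu$ occurs in $H^i(X,E)$, then it occurs in $H^i$ of some constituent.

\subsection{Exterior and symmetric powers}

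\begin{lemma}\label{lm:koszul}
Let $\CF$ be a line bundle on $X$.
\begin{enumerate}[label=(\alph*)]
    \item\label{k:a} If $H^q(X,\Lambda^j\CT\otimes\CF)\neq0$, then $H^{q+a}(X,S^a\fp\otimes\CF)\neq0$ for some $0\leq a\leq j$.
    \item\label{k:b} Let $X=\sfG/\sfB$. If $H^i(X,S^a\fn\otimes\CF)\neq0$, then $H^q(X,\Lambda^j\CT\otimes\CF)\neq0$ for some $j$ and some $q\geq i-a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $\fg$ is trivial. Part~\ref{k:a} follows from the exact sequence
\[
    0\to S^j\fp\to S^{j-1}\fp\otimes\fg\to\cdots\to\fp\otimes\Lambda^{j-1}\fg\to\Lambda^j\fg\to\Lambda^j\CT\to0.
\]
For~\ref{k:b}, the exact sequence
\[
    0\to S^a\fn\to S^a\fg\to S^{a-1}\fg\otimes(\fg/\fn)\to\cdots\to\Lambda^a(\fg/\fn)\to0
\]
shows that $H^{i-b}(X,\Lambda^b(\fg/\fn)\otimes\CF)\neq0$ for some $b\leq a$. The bundle $\fg/\fn$ is an extension of $\CT$ by the trivial bundle $\fb/\fn$. Hence $\Lambda^b(\fg/\fn)$ is filtered by exterior powers of $\CT$.
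\end{proof}

\subsection{The BGG complex}
The next statement combines Bott's description of sheaf cohomology as Lie algebra cohomology with the Bernstein--Gelfand--Gelfand resolution. See~\cite[Section~2]{LQ} or~\cite[Section~3]{HV}.

\begin{theorem}\label{thm:bgg}
Let $E$ be a finite-dimensional $\sfB$-module, and let $\mu$ be dominant. Then $\Hom_\sfG(V_\mu,H^\bullet(\sfG/\sfB,E))$ is the cohomology of a complex, functorial in $E$, whose terms are the sums of weight spaces
\[
    C^i(E)=\bigoplus_{\ell(w)=i}E_{w(\mu+\rho)-\rho}.
\]
The differential maps the summand indexed by $w$ to the summands indexed by those $s_\beta w$, $\beta\in\rmR^+$, which have length $\ell(w)+1$.
\end{theorem}

\subsection{Classical root systems}
In classical types we use the standard coordinates. The positive roots are $\eps_u-\eps_v$ for $u<v$, together with $\eps_u+\eps_v$ in types $B$, $C$, $D$, with $\eps_u$ in type $B$, and with $2\eps_u$ in type $C$. The \emph{support} of a root is the set of indices of its nonzero coordinates. Every root has norm at most $2$ with respect to $\|\gamma\|=\sum_u|\gamma_u|$.

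\section{Vanishing}\label{s:van}

\subsection{Setup}
Fix a real number $c\geq1$ and a character $\lambda$ of $\sfP$ such that $\lambda-2c\rho_\sfP$ is dominant. Put
\[
    x=\lambda-2\rho_\sfP+\rho.
\]
Fix also a regular weight $y$ such that $I=\Inv(y)$ is contained in $\rmR_\sfP$. We will show that $x-y$ cannot be written as a sum of fewer than $c|I|/\kappa$ roots.

\subsection{The highest inversion}
Let $\beta$ be a root. The map $\gamma\mapsto\gamma'=-s_\beta\gamma$ is an involution without fixed points of the set of roots $\gamma\neq\beta$ with $\langle\gamma,\beta^\vee\rangle>0$. We call its orbits \emph{$\beta$-pairs}. For a $\beta$-pair $\pi=\{\gamma,\gamma'\}$ we have
\[
    \gamma+\gamma'=m_\pi\beta,\qquad\text{where }
    m_\pi=\langle\gamma,\beta^\vee\rangle=\langle\gamma',\beta^\vee\rangle\geq1.
\]

\begin{lemma}\label{lm:pairs}
Let $f$ be a real weight with $(f,\beta)>0$. Let $s(\alpha)\in\{0,\pm1\}$ be the sign of $(f,\alpha)$, and let $\sigma_f$ be the sum of the roots with $s(\alpha)=1$. Then
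\[
    \langle\sigma_f,\beta^\vee\rangle=2+\sum_{\pi=\{\gamma,\gamma'\}}m_\pi\big(s(\gamma)+s(\gamma')\big),
\]
and every term of the sum is nonnegative.
\end{lemma}
\begin{proof}
We have $\sigma_f=\frac12\sum_{\alpha\in\rmR}s(\alpha)\alpha$. The roots not orthogonal to $\beta$ are $\pm\beta$, the members of $\beta$-pairs, and their negatives. This gives the formula. Since $(f,\gamma+\gamma')>0$, at least one of $s(\gamma)$ and $s(\gamma')$ equals $1$.
\end{proof}

\begin{lemma}\label{lm:highest}
Let $\Psi$ be the intersection of $\rmR$ with a linear subspace, and let $\beta$ be a root of maximal height in $I\cap\Psi$. Let $N$ be the number of roots in $I\cap\Psi$ which are not orthogonal to $\beta$, including $\beta$ itself. Let $e\geq1$ be such that $m_\pi\geq e$ for every $\beta$-pair $\pi$. Then
\[
    \langle x-y,\beta^\vee\rangle\geq 2c+ec(N-1).
\]
\end{lemma}
\begin{proof}
Introduce the following numbers of $\beta$-pairs:
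\begin{itemize}
    \item $A$ counts the pairs with both members in $\rmR_\sfP$;
    \item $B$ counts the pairs with one member in $\rmR_\sfP$ and the other in $\rmR^+_\sfL$;
    \item $C$ counts the pairs with both members in $I$.
\end{itemize}
Since $I\subset\rmR_\sfP$, we have $C\leq A$.

We first bound $N$. Let $\gamma\neq\beta$ be a root in $I\cap\Psi$ not orthogonal to $\beta$. If $\langle\gamma,\beta^\vee\rangle<0$, then $\gamma+\beta$ is a root. It lies in $I\cap\Psi$ and is higher than $\beta$, which is impossible. So $\gamma$ belongs to a $\beta$-pair $\pi$. Its partner $m_\pi\beta-\gamma$ is positive, because $\gamma$ is not higher than $\beta$. Thus $\pi$ is counted by $A$ or by $B$. Such a pair contains at most one element of $I$ unless it is also counted by $C$. Therefore
\begin{equation}\label{eq:N}
    N-1\leq A+B+C.
\end{equation}

Next we apply Lemma~\ref{lm:pairs} three times. For $f=\rho$ we have $\sigma_f=2\rho$, and for $f=\rho_\sfP$ we have $\sigma_f=2\rho_\sfP$. Hence
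\[
    \langle\rho,\beta^\vee\rangle\geq1+e(A+B),\qquad
    \langle2\rho_\sfP,\beta^\vee\rangle\geq2+e(2A+B).
\]
For $f=-y$, the roots with $s(\alpha)=1$ form a positive system containing $I$. The weight $-y$ is integral and strictly dominant for this system, so $-y-\frac12\sigma_f$ is dominant for it. Hence
\[
    \langle-y,\beta^\vee\rangle\geq\tfrac12\langle\sigma_f,\beta^\vee\rangle\geq1+eC.
\]
Finally, $x-2(c-1)\rho_\sfP-\rho$ is dominant. Adding up, we get
\begin{align*}
    \langle x-y,\beta^\vee\rangle
    &\geq(c-1)\big(2+e(2A+B)\big)+2+e(A+B+C)\\
    &=2c+ec(A+B+C)+e(c-1)(A-C).
\end{align*}
The last term is nonnegative, and~\eqref{eq:N} completes the proof.
\end{proof}

\subsection{A cascade of inversions}

\begin{lemma}\label{lm:cascade}
There is a real coweight $\eta$ such that
\[
    \langle x-y,\eta\rangle\geq c|I|\qquad\text{and}\qquad|\langle\alpha,\eta\rangle|\leq\kappa\ \text{ for all }\alpha\in\rmR.
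\]
\end{lemma}
\begin{proof}
We construct subsystems $\rmR=\Psi_1\supset\Psi_2\supset\cdots$ and stop when $I\cap\Psi_k$ is empty. At step $k$ we choose a root $\beta_k$ of maximal height in $I\cap\Psi_k$. We write $N_k$ for the number $N$ of Lemma~\ref{lm:highest}, and $M_k$ for the number of elements of $I$ in $\Psi_k\setminus\Psi_{k+1}$. Then $\sum_kM_k=|I|$. It is therefore enough to find coweights $\eta_k$ with
\begin{equation}\label{eq:step}
    \langle x-y,\eta_k\rangle\geq cM_k
\end{equation}
whose sum $\eta$ satisfies the second condition of the lemma.

Suppose first that $\sfG$ is exceptional. Put $\Psi_{k+1}=\Psi_k\cap\beta_k^\perp$ and $\eta_k=\beta_k^\vee$. Then $M_k=N_k$, and~\eqref{eq:step} follows from Lemma~\ref{lm:highest} with $e=1$. The roots $\beta_k$ are pairwise orthogonal, so for every root $\alpha$
\[
    |\langle\alpha,\eta\rangle|\leq\sum_k\langle\alpha,\beta_k^\vee\rangle\langle\beta_k,\alpha^\vee\rangle
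    =4\sum_k\frac{(\alpha,\beta_k)^2}{(\alpha,\alpha)(\beta_k,\beta_k)}\leq4 .
\]

Now let $\sfG$ be classical. Let $\Psi_{k+1}$ consist of the roots in $\Psi_k$ whose support is disjoint from that of $\beta_k$. There are two cases.

If $\beta_k$ is not a short root of type $B$, put $\eta_k=\beta_k^\vee$. At most one positive root is orthogonal to $\beta_k$ and has support meeting that of $\beta_k$, namely $\eps_u\mp\eps_v$ when $\beta_k=\eps_u\pm\eps_v$. So $M_k\leq N_k+1$. Lemma~\ref{lm:highest} with $e=1$ gives $\langle x-y,\eta_k\rangle\geq c(N_k+1)$, which implies~\eqref{eq:step}.

If $\beta_k=\eps_u$ in type $B$, put $\eta_k=\frac12\beta_k^\vee=\eps_u$. Here $M_k=N_k$, and $m_\pi=2$ for all $\beta_k$-pairs. Lemma~\ref{lm:highest} with $e=2$ gives~\eqref{eq:step}.

The coweights $\eta_k$ have disjoint supports, and their coordinates lie in $\{0,\pm1\}$. Hence $|\langle\alpha,\eta\rangle|\leq\|\alpha\|\leq2$.
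\end{proof}

\subsection{Cohomology of symmetric powers}

\begin{proposition}\label{pr:sym}
Let $c\geq1$, and assume that $\CL\otimes\omega^c$ is nef. Then
\[
    H^i(X,S^a\fp\otimes\omega\otimes\CL)=0\quad\text{whenever }ci>\kappa a.
\]
\end{proposition}
\begin{proof}
Write $\CL=\CO(\lambda)$, and suppose that the group is nonzero. By Theorem~\ref{thm:bbw}, some constituent has highest weight $y-\rho$, where $y$ is regular, $\Inv(y)\subset\rmR_\sfP$ and $|\Inv(y)|=i$. The difference $y-x$ is a weight of $S^a\fp$, so it is a sum of at most $a$ roots. With $\eta$ as in Lemma~\ref{lm:cascade}, we obtain $ci\leq\langle x-y,\eta\rangle\leq\kappa a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
We have $\Omega^p\otimes\CL=\Lambda^{d-p}\CT\otimes\omega\otimes\CL$. Suppose that this bundle has nonzero cohomology in a degree $q>0$. By Lemma~\ref{lm:koszul}\ref{k:a} and Proposition~\ref{pr:sym}, there is an integer $0\leq a\leq d-p$ with $c(q+a)\leq\kappa a$. Then $0<cq\leq(\kappa-c)a$. Hence $c<\kappa$ and $cq\leq(\kappa-c)(d-p)$. This proves both parts.
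\end{proof}

\section{Non-vanishing}\label{s:sharp}

\subsection{Classes coming from simple roots}
Let $\sfG$ be classical and $X=\sfG/\sfB$. Fix an integer $m\geq1$ and put $x=m\rho$. Its coordinates are strictly decreasing. In types $B$, $C$, $D$ they are positive, except that the last one is zero in type $D$. Consider a weight
\[
    y=x-\gamma,\qquad\gamma=\sum_ta_t\alpha_t,\qquad a=\sum_ta_t,
\]
where the $a_t$ are positive integers and the $\alpha_t$ are simple roots of the form $\eps_u-\eps_{u+1}$ with pairwise disjoint supports. For distinct indices $u$ and $v$, we say that $u$ \emph{passes} $v$ if $x_v$ lies in the closed interval with endpoints $x_u$ and $y_u$. We say that $u$ and $v$ are \emph{inverted} if $x_u-x_v$ and $y_u-y_v$ have opposite signs.

\begin{lemma}\label{lm:class}
Assume that $y$ is regular, and that $u$ and $v$ are inverted whenever $u$ passes $v$. In types $B$, $C$, $D$ assume also that $y_u>0$ whenever $y_u\neq x_u$. Then
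\[
    H^q\big(X,\Omega^p\otimes\CO((m+1)\rho)\big)\neq0\quad\text{for some } p \text{ and some } q\geq|\Inv(y)|-a.
\]
\end{lemma}
\begin{proof}
Put $\nu=x-\rho$ and $i=|\Inv(y)|$. Since $\CO(\nu)=\omega\otimes\CO((m+1)\rho)$, by Lemma~\ref{lm:koszul}\ref{k:b} it suffices to show that $E=S^a\fn\otimes\kk_\nu$ has nonzero $H^i$.

Write $y=w(\mu+\rho)$ with $\mu$ dominant, and consider the complex of Theorem~\ref{thm:bgg}. Let $f_t\in\fn$ be a root vector of weight $-\alpha_t$. The monomial $\phi=\prod_tf_t^{a_t}\otimes1\in E$ has weight $y-\rho$, so it lies in the summand of $C^i(E)$ indexed by $w$. The $\sfB$-module $\fn/[\fn,\fn]$ is the direct sum of the characters given by the negative simple roots. We therefore have a homomorphism of $\sfB$-modules
\[
    E\to S^a(\fn/[\fn,\fn])\otimes\kk_\nu\to\kk_{y-\rho}
\]
which does not kill $\phi$. The complex $C^\bullet(\kk_{y-\rho})$ is concentrated in degree $i$, so $\phi$ is not a coboundary.

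It remains to show that $\phi$ is a cocycle. The components of its differential have weights $s_\beta y-\rho$, where $\beta\in\rmR^+$ and $\langle y,\beta^\vee\rangle>0$. If such a weight occurs in $E$, then $x-s_\beta y$ is a sum of $a$ roots, and so $\|x-s_\beta y\|\leq2a=\|x-y\|$. We check that, on the contrary,
\[
    \Delta=\|x-s_\beta y\|-\|x-y\|>0 .
\]

Let $\beta=\eps_u-\eps_v$, so that $x_u>x_v$ and $y_u>y_v$. Then
\[
    \Delta=|x_u-y_v|+|x_v-y_u|-|x_u-y_u|-|x_v-y_v|
\]
is twice the length of $[x_v,x_u]\cap[y_v,y_u]$. The indices $u$ and $v$ are not inverted, so neither passes the other. This means that $y_u>x_v$ and $y_v<x_u$, and hence the intersection has positive length.

If $\beta=\eps_u+\eps_v$ with $u<v$, then $\Delta=2\min(x_u,y_u)+2\min(x_v,y_v)>0$. If $\beta$ is $\eps_u$ or $2\eps_u$, then $\Delta=2\min(x_u,y_u)>0$.
\end{proof}

\begin{example}
Let $\sfG=\SL_{2s}$ and $m=1$, so that $x=(2s-1,\ldots,1,0)$. Take $\gamma=(s+1)(\eps_s-\eps_{s+1})$. The two middle coordinates become $-1$ and $2s$, and the lemma applies with $|\Inv(y)|=2s-1$. So $H^q(X,\Lambda^j\CT)\neq0$ for some $j$ and some $q\geq s-2$. For $s=3$ this agrees with the computer calculations mentioned in the introduction.
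\end{example}

\subsection{Full flag varieties}
For $m=2$ a single simple root never gives $|\Inv(y)|>a$. We use ten of them, placed at exponentially growing distances from a common centre. Five coordinates coming from above will cross five coordinates coming from below near the centre, and these crossings cost nothing extra.

\begin{proposition}\label{pr:3rho}
Let $\sfG$ be classical of rank at least $500$. Then $H^q(\sfG/\sfB,\Omega^p\otimes\CO(3\rho))\neq0$ for some $p$ and some $q\geq5$.
\end{proposition}
\begin{proof}
Let $x=2\rho$. Label the index $i$ by the even number $x_i-x_{248}=2(248-i)$. Every even number in $[-494,494]$ is then a label. We describe $y$ by the function $\bar y$ which sends the label of $i$ to $y_i-x_{248}$. Consider the following table, in which $a_t=z_t+2t$.
\[
\begin{array}{c|ccccc}
    t&1&2&3&4&5\\\hline
    z_t&11&25&55&117&243\\
    a_t&13&29&61&125&253\\
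    z_t+1\mapsto z_t+1-a_t&12\mapsto-1&26\mapsto-3&56\mapsto-5&118\mapsto-7&244\mapsto-9\\
    z_t-1\mapsto z_t-1+a_t&10\mapsto23&24\mapsto53&54\mapsto115&116\mapsto241&242\mapsto495
\end{array}
\]
Define $\bar y$ on the ten labels $z_t\pm1$ by the last two rows, and on their negatives by $\bar y(-u)=-\bar y(u)$. Call these twenty labels \emph{moved}, and put $\bar y(u)=u$ for all other labels. Then $x-y$ is a combination of ten simple roots with disjoint supports, and each $a_t$ occurs twice as a coefficient. Thus
\[
    a=2(13+29+61+125+253)=962.
\]
The moved labels go to distinct odd numbers. In types $B$, $C$, $D$, the corresponding coordinates of $y$ are at least $x_{495}-1>0$. So $y$ is regular and satisfies the positivity assumption of Lemma~\ref{lm:class}.

We check that $u$ and $v$ are inverted whenever $u$ passes $v$. This is clear if $v$ is not moved. By symmetry we may assume $u>0$. The table shows that the only moved label passed by $z_t-1$ is $z_t+1$, and these two are inverted. The moved labels passed by $z_t+1$ are $z_t-1$ and the labels $z_s\pm1$ with $s<t$. All of them are smaller than $z_t+1$ and are sent to numbers greater than $\bar y(z_t+1)=1-2t$, as required.

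Now we count inversions. Each of the four moved labels $\pm z_t\pm1$ passes $(a_t-1)/2$ labels, which gives $a-10=952$ passes in total. The only pairs of labels that pass each other are the supports of our ten simple roots. So the passes account for $942$ inverted pairs. In addition, the $25$ pairs $(z_t+1,\,-z_s-1)$ are inverted, since they are sent to $(1-2t,\,2s-1)$. They have not been counted, because neither member passes the other. Hence $|\Inv(y)|\geq967=a+5$, and Lemma~\ref{lm:class} applies.
\end{proof}

\subsection{Symplectic Grassmannians}
Let $X=\IGr(k,2n)$ with $3\leq k\leq n-1$. Let $\CU$ be the tautological subbundle, and put $\CM=\CU^\perp/\CU$. The bundle $\CT$ is an extension of $S^2\CU^*$ by $\CM\otimes\CU^*$, and $\omega^{-1}=\CO(2n-k+1)$. Therefore
\[
    \Omega^{d-j}(t)=\Lambda^j\CT(s),\qquad s=t-(2n-k+1),
\]
and $t=2n-2$ corresponds to $s=k-3$. The case $k=3$ of the second assertion below is~\cite[Proposition~D]{BS}.

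\begin{proposition}\label{pr:igr}
For $s\geq k-2$ the bundles $\Lambda^j\CT(s)$ have no higher cohomology. On the other hand,
\[
    H^1\big(X,\Lambda^{k-1}\CT(k-3)\big)\simeq V_\mu,\qquad\mu=(k-2)(\eps_1+\cdots+\eps_{k+1}).
\]
\end{proposition}
\begin{proof}
Let $s\geq0$, and let $y-\rho$ be the highest weight of a constituent of $\Lambda^j\CT(s)$. Then
\[
    y=\rho+s(\eps_1+\cdots+\eps_k)+\sum_{\alpha\in J}\alpha,\qquad J\subset\rmR_\sfP,\quad|J|=j.
\]
All coordinates of $y$ are positive. The first $k$ of them strictly decrease, and so do the last $n-k$. So the constituent can have higher cohomology only if $y_{k+1}>y_k$. The roots in $\rmR_\sfP$ which pair positively with $\eps_{k+1}-\eps_k$ are the $k-1$ roots $\eps_u+\eps_{k+1}$ with $u<k$, and each of them pairs to $1$. Hence $y_{k+1}-y_k\leq k-2-s$. This proves the first assertion.

Let $s=k-3$ and $j=k-1$. Then $y_{k+1}>y_k$ forces $J$ to consist of exactly these $k-1$ roots. The corresponding constituent is $S^{k-1}\CM\otimes\Lambda^{k-1}\CU^*(k-3)$, and it occurs once. It has $(y_{k-1},y_k,y_{k+1})=(n,n-2,n-1)$, so its cohomology is $V_\mu$ in degree~$1$.

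This class survives unless some constituent has $H^0=V_\mu$, that is, has highest weight $\mu$. For such a constituent the roots in $J$ would add up to $\eps_1+\cdots+\eps_k+(k-2)\eps_{k+1}$. It would then be a summand $S^{k-2}\CM\otimes\det\CU^*(k-3)$ of
\[
    S^{k-2}\CM\otimes\Lambda^{k-2}\CU^*\otimes S^2\CU^*(k-3).
\]
By Pieri's rule, $\det\CU^*$ does not occur in $\Lambda^{k-2}\CU^*\otimes S^2\CU^*$.
\end{proof}

\section{The affine Grassmannian}\label{s:gr}

\subsection{Setup}
Let $\sfG$ be of any type, and let $\CL=\CO(\lambda)$ be ample on $X$. The multiplicities in Theorem~\ref{thm:gr} do not depend on $\kk$, so we take $\kk=\Ql$. We identify $\fg$ with $\fg^*$, and let $S$ be the symmetric algebra of $\fg$. By an $S$-module we mean a graded $\sfG$-equivariant one. We write $\mu\leq\lambda$ if $\lambda-\mu$ is a sum of positive roots.

We will show that the groups $H^q(X,\Omega^p\otimes\CL)$ form the minimal free resolution of an $S$-module, and then realize this resolution by sheaves on $\Gr$.

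\subsection{A free resolution}
Let $\tilde\fg=\sfG\times^\sfP\fp\subset X\times\fg$, and put
\[
    M=H^0(\tilde\fg,\CL)=H^0(X,S^\bullet\fp^*\otimes\CL).
\]
This is a finitely generated $S$-module, since $\tilde\fg\to\fg$ is projective. Let $F_\bullet\to M$ be its minimal equivariant free resolution. Thus $F_i=\bigoplus_pT_{i,p}\otimes S$, where the representation $T_{i,p}=\Tor^S_i(M,\kk)_p$ is placed in degree $p$.

\begin{lemma}\label{lm:module}
\leavevmode
\begin{enumerate}[label=(\alph*)]
    \item\label{m:a} One has $T_{i,p}\simeq H^{p-i}(X,\Omega^p\otimes\CL)$.
    \item\label{m:b} One has $T_{0,0}=V_\lambda$. All other $T_{i,p}$ are sums of representations $V_\mu$ with $\mu<\lambda$.
    \item\label{m:c} No $V_\mu$ with $\mu<\lambda$ occurs in $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variety $\tilde\fg$ is the zero locus of the tautological section of $\CT$ on $X\times\fg$. It is smooth of codimension $d$, so the section is regular and the canonical bundle of $\tilde\fg$ is trivial. The pullback of $\CL$ is ample relative to $\fg$. By relative Kodaira vanishing, $H^{>0}(\tilde\fg,\CL)=0$. The Koszul resolution of $\CO_{\tilde\fg}$ now gives
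\[
    M\simeq R\Gamma(X,\Omega^\bullet\otimes\CL\otimes S),
\]
where $\Omega^p$ sits in homological degree $p$ and in internal degree $p$. The Koszul differential is linear in $\fg$, so it vanishes after tensoring with $\kk$ over $S$. This proves~\ref{m:a}.

Suppose that $V_\mu$ occurs in $H^\bullet(X,\Omega^p\otimes\CL)$. By Theorem~\ref{thm:bbw}, $\mu+\rho=w\lambda+w(\rho-\zeta)$, where $w\in W$ and $\zeta$ is a sum of $p$ distinct roots from $\rmR_\sfP$. Since $\rho-\zeta$ is a weight of $V_\rho$, we get $\mu\leq\lambda$. Equality forces $w\lambda=\lambda$ and $w(\rho-\zeta)=\rho$. As $\CL$ is ample, the first condition means that $w\in W_\sfL$. Then $\zeta=\rho-w^{-1}\rho$ lies in the span of $\rmR_\sfL$, so $p=0$. This proves~\ref{m:b}.

Suppose that $V_\mu$ occurs in $M$. By Frobenius reciprocity there is a nonzero map of $\sfP$-modules $V_\mu\to S^\bullet\fp^*\otimes\kk_\lambda$. It does not kill the highest weight vector, which generates $V_\mu$ over $\sfB$. Hence $\mu-\lambda$ is a sum of roots from $\rmR_\sfL\cup\rmR_\sfP$. If also $\mu<\lambda$, then $\lambda-\mu$ is a nonzero sum of simple roots of $\sfL$. It is therefore orthogonal to $\lambda$, and $(\mu,\lambda-\mu)=-(\lambda-\mu,\lambda-\mu)<0$. This contradicts the dominance of $\mu$.
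\end{proof}

\subsection{The derived Satake category}
Let $\FF_r$ be the ground field of $\Gr$, with $\ell\nmid r$, and fix $r^{1/2}\in\Ql$. We work in the derived category of mixed complexes on $\Gr$ which are equivariant under $\check\sfG(\FF_r[[z]])$. For two objects we write $\Hom^n(K,K')$ for the space of equivariant morphisms $K\to K'[n]$ over $\overline\FF_r$. It carries an action of Frobenius. For a representation $V$ of $\sfG$, put $\CS(V)=\bigoplus_\mu\Hom_\sfG(V_\mu,V)\otimes\IC_\mu$.

From now on we double the grading of all $S$-modules, so that $\fg\subset S$ has degree $2$. We use the following facts.

\begin{enumerate}[label=(S\arabic*)]
    \item\label{S1} There are isomorphisms of graded spaces
    \[
        \Hom^\bullet(\CS(V),\CS(V'))\simeq\Hom_{S}(V\otimes S,V'\otimes S)^\sfG,
    \]
    compatible with composition. Under them, the functor of equivariant cohomology becomes restriction to the Kostant slice. This is~\cite[Theorem~4]{BF}. It is stated there over $\mathbb C$, and passes to $\overline\FF_r$ by~\cite[Section~6.1]{BBD}.
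    \item\label{S2} Frobenius acts on $\Hom^n(\CS(V),\CS(V'))$ by the scalar $r^{n/2}$.
    \item\label{S3} Every Frobenius-invariant element of $\Hom^0(K,K')$ comes from a morphism defined over $\FF_r$. This follows from the exact sequence in~\cite[5.1.2]{BBD}, which holds in the same way for equivariant complexes.
    \item\label{S4} For an equivariant perverse sheaf $K$, the space $H^n_c(S_\nu,K)$ vanishes unless $n=2\langle\nu,\rho^\vee\rangle$. For $K=\IC_\mu$ and this value of $n$, it is the top compactly supported cohomology of $\Gr^\mu\cap S_\nu$ twisted by $(\delta_\mu/2)$. It is thus pure of weight $n$, and its dimension is that of the $\nu$-weight space of $V_\mu$. See~\cite[Section~3]{MV}.
\end{enumerate}

We recall why~\ref{S2} holds. The orbits meeting the Kostant slice are dense in $\fg$, so by~\ref{S1} equivariant cohomology is faithful on these spaces of morphisms. The equivariant cohomology of $\IC_\mu$ is a subquotient of the torus-equivariant cohomology of a Bott--Samelson resolution, shifted by $[\delta_\mu]$ and twisted by $(\delta_\mu/2)$. The latter is spanned by classes of cycles defined over $\FF_r$, so Frobenius acts on its part of degree $n$ by $r^{n/2}$.

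For an object $K$ put
\[
    \Phi(K)=\bigoplus_\mu V_\mu\otimes\Hom^\bullet(\IC_\mu,K).
\]
By~\ref{S1}, this is an $S$-module, $\Phi(\CS(V))=V\otimes S$, and
\begin{equation}\label{eq:yoneda}
    \Hom^\bullet(\CS(V),K)=\Hom_S(V\otimes S,\Phi(K))^\sfG.
\end{equation}
The functor $\Phi$ takes distinguished triangles to long exact sequences. By~\ref{S2}, Frobenius acts on $\Phi(K)$ so that $\mathrm{Fr}(\xi m)=r\,\xi\,\mathrm{Fr}(m)$ for $\xi\in\fg$.

\subsection{Realizing the resolution}
Put
\[
    E_i=\bigoplus_p\CS(T_{i,p})[-2p](-p).
\]
Then $\Phi(E_i)=F_i$, and Frobenius acts on the part of degree $n$ by $r^{n/2}$.

\begin{proposition}\label{pr:realize}
There are objects $K_0=E_0,K_1,\ldots,K_d$ and distinguished triangles
\[
    E_{i}[i-1]\to K_{i-1}\to K_i\to E_i[i],\qquad1\leq i\leq d,
\]
such that each composition $E_i[i-1]\to K_{i-1}\to E_{i-1}[i-1]$ induces the differential $F_i\to F_{i-1}$, and $K_d\simeq\CJ_\lambda$.
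\end{proposition}
\begin{proof}
For $i\geq1$, let $Z_i$ be the kernel of $F_i\to F_{i-1}$. We construct $K_i$ by induction, together with a decomposition
\begin{equation}\label{eq:split}
    \Phi(K_i)=M\oplus Z_i[i]\qquad(i\geq1).
\end{equation}
We require that the map to $\Phi(E_i[i])=F_i[i]$ kills $M$ and is the inclusion on $Z_i[i]$. We also require that in degree $n$ Frobenius acts on the two summands by $r^{n/2}$ and $r^{(n+i)/2}$, respectively.

Suppose that $K_i$ has been constructed. The differential of $F_\bullet$ gives a map $F_{i+1}[i]\to\Phi(K_i)$. For $i=0$ it is the map $F_1\to F_0$, and for $i\geq1$ it is the surjection onto the summand $Z_i[i]$. It commutes with Frobenius. By~\eqref{eq:yoneda} and~\ref{S3}, it is induced by a morphism $E_{i+1}[i]\to K_i$. Let $K_{i+1}$ be the cone of this morphism. The long exact sequence gives
\[
    0\to M\to\Phi(K_{i+1})\to Z_{i+1}[i+1]\to0.
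\]
In degree $n$, Frobenius acts on the outer terms by the distinct scalars $r^{n/2}$ and $r^{(n+i+1)/2}$. Its eigenspaces therefore split the sequence, and the splitting is $\sfG$-equivariant and $S$-linear. This completes the induction.

By Lemma~\ref{lm:module}\ref{m:a} we have $F_{d+1}=0$. So $Z_d=0$, and $K=K_d$ satisfies $\Phi(K)=M$. By Lemma~\ref{lm:module}\ref{m:b}, the complex $K$ is supported on the closure of $\Gr^\lambda$, and
\[
    \jmath^*K\simeq\jmath^*\IC_\lambda=\Ql[\delta_\lambda](\delta_\lambda/2).
\]
Let $\imath$ be the inclusion of the boundary of $\Gr^\lambda$, which is the union of the orbits $\Gr^\mu$ with $\mu<\lambda$. By Lemma~\ref{lm:module}\ref{m:c}, $\Hom^\bullet(\IC_\mu,K)=0$ for all these $\mu$. Over $\overline\FF_r$, the corresponding sheaves $\IC_\mu$ generate the equivariant derived category of the boundary. Hence $\imath^!K=0$, and $K\simeq R\jmath_*\jmath^*K\simeq\CJ_\lambda$.
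\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gr}]
The triangles of Proposition~\ref{pr:realize} give a spectral sequence of mixed perverse sheaves converging to $\CH^\bullet(\CJ_\lambda)$. Its first page consists of the perverse cohomology sheaves of the $E_i[i]$. These are the sheaves $\CS(T_{i,p})(-p)$, which are pure of weight $2p$ and sit in total degree $2p-i$.

A nonzero differential preserves the weight and raises the total degree by $1$. It therefore goes from the term $(i,p)$ to the term $(i-1,p)$. Such a differential lies on the first page, and it is induced by the component $T_{i,p}\to T_{i-1,p}$ of $F_i\to F_{i-1}$. This component is zero because the resolution is minimal. So the spectral sequence degenerates, and only even weights occur. Taking $i=p-q$ and using Lemma~\ref{lm:module}\ref{m:a}, we find
\[
    \gr^W_{2p}\CH^{p+q}(\CJ_\lambda)\simeq\CS\big(H^q(X,\Omega^p\otimes\CL)\big)(-p).
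\]
This proves~\ref{gr:a}.

Let $\CJ^!=\jmath_!\Ql[\delta_\lambda](\delta_\lambda/2)$ be the Verdier dual of $\CJ_\lambda$. The sheaves $\IC_\mu$ are self-dual. So the multiplicity of $\IC_\mu$ in $\gr^W_{-2p}\CH^{-p-q}(\CJ^!)$ is again that of $V_\mu$ in $H^q(X,\Omega^p\otimes\CL)$. Put $n=2\langle\nu,\rho^\vee\rangle$, so that $n+\delta_\lambda=2D$. By~\ref{S4},
\[
    H_c^{2D-p-q}(\Gr^\lambda\cap S_\nu,\Ql)(\delta_\lambda/2)
    =H_c^{n-p-q}(S_\nu,\CJ^!)
    =H_c^{n}\big(S_\nu,\CH^{-p-q}(\CJ^!)\big).
\]
Again by~\ref{S4}, the piece of weight $n-2p$ of this space has the dimension of the $\nu$-weight space of $H^q(X,\Omega^p\otimes\CL)$. Removing the Tate twist turns this weight into $2D-2p$, which proves~\ref{gr:b}.
\end{proof}

\end{document}
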